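\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\FM}{\mathbf{FM}}
\newcommand{\fm}{\mathfrak{fm}}
\newcommand{\W}{\mathcal W^n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\HH}{\mathbb H}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\wt}{\operatorname{wt}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Weyl $n$-algebras and vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the factorization homology of inner deformations of Weyl $n$-algebras on closed framed manifolds. After inverting $h$ it has finite rank and is the vanishing cohomology of an explicit function. The same holds for the global observables of every perturbative BV theory on a closed manifold. The one-dimensionality theorems of Markarian and Gwilliam are the case of the zero function.
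\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to extend Markarian's computation of the factorization homology of the Weyl $n$-algebra $\W(V)$ to its inner deformations. By \cite[Theorem 1]{M}, on a closed oriented manifold $M$ this homology becomes a line when $h$ is inverted. A Maurer--Cartan element $q$ deforms $\W(V)$ to an algebra $\W(V,q)$ with differential $\pm h^{-1}[q,-]$. Such algebras quantize shifted cotangent bundles of derived affine schemes, and also Chevalley--Eilenberg algebras of quadratic Lie algebras.

We show that the factorization homology of $\W(V,q)$ still has finite rank, and we find the rank in every degree (Theorem \ref{main}). A sum over trees defines a function $f$ on the even part of $H^*(M)\otimes V^\vee$, and the ranks are the reduced Betti numbers of a fibre of $f$. For polynomial $q$ one takes the general fibre, and for formal $q$ the Milnor fibre. Nothing is assumed about the singularities of $f$. For $q=0$ the fibre is empty, and its reduced cohomology is Markarian's line. The algebra $\W(V,q)$ comes with no $SO(n)$-equivariant structure, so here $M$ is framed. Theorem \ref{qft} gives the same answer on any closed manifold for any quantum field theory in the sense of \cite{CG}.

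The closest earlier results concern the free case or stop at a model of the complex. Gwilliam \cite{Gw} proved one-dimensionality for all free BV theories; see also \cite{GH,Id}, and \cite{EGW} for fibrewise polynomial observables of cotangent theories. D\"oppenschmitt \cite{Do} used the graph complexes of \cite{CW} to reduce the factorization complex of a twisted polynomial algebra to a BV complex in finitely many variables. His Maurer--Cartan element is divisible by a formal parameter. Ours, $q/h$, has a pole, and the pole is what changes the homology.

The link between BV quantization and vanishing cycles is known for algebraic and analytic functions \cite{Sa1,SS,P1,P2,GS}. Perturbation theory, however, produces a formal series which is not known to converge and whose critical point need not be isolated. Theorem \ref{formal} treats such series. For related work on formal Milnor fibres see \cite{Ni,Be}. A global finiteness theorem of a similar kind is known for skein modules of $3$-manifolds \cite{GJS}.

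Section \ref{s1} defines the algebras. The construction is operadic twisting, as in \cite{W,CW}.

In Section \ref{s2} we reduce the factorization complex to a twisted de Rham complex. The effective action used there goes back to \cite{Co,CM}, and Propositions \ref{trace} and \ref{qtrace} are versions of the results of \cite{Do}. We prove them in the form we need.

Section \ref{s3} deals with the twisted de Rham complex of a formal series and is independent of the previous ones. It adapts arguments of Steenbrink \cite{St} and A'Campo \cite{AC}.

Section \ref{s4} contains the two main theorems and examples. In the Appendix we apply them to the Chern--Simons algebra. For $\mathfrak{sl}_2$ on the three-torus the rank is three.

\section{Inner deformations}\label{s1}

\subsection{Fulton--MacPherson chains}

Complexes are taken over $\C$ and graded cohomologically, so chains have non-positive degrees. Graded spaces are completed degree by degree. The signs written as $\pm$ are given by orientations and the Koszul rule.

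Let $M$ be a closed connected framed manifold of dimension $n\ge1$. We may assume that $M$ and its framing are Nash. Let $\FM_n$ be the unital Fulton--MacPherson operad, and let $\FM_M$ be its right module of compactified configuration spaces of $M$. Denote by $\fm_n$ and $\fm_M$ their complexes of semi-algebraic chains \cite{HLTV}. We integrate only polynomials in smooth forms pulled back from $M$, $\FM_M(2)$ and $\FM_n(2)$. Such an integral is computed on the image of the chain in a product of these manifolds, and Stokes' formula holds for it.

The forgetful maps $\FM_M(S\sqcup I)\to\FM_M(S)$, and $\FM_n(S\sqcup I)\to\FM_n(S)$ for $|S|\ge2$, are semi-algebraic bundles with compact oriented fibres of dimension $n|I|$; see \cite[Chapter 5]{LV} and \cite[Section 2.3]{CW}. Thus a chain $c$ on the base has a preimage $c_I$. For $c\in\fm_n(S)$ with $|S|\le1$ and $I\neq\emptyset$ put $c_I=0$. We write $c_k$ if $I=\{1,\dots,k\}$, and $[J]$ for the fundamental chain of $\FM_n(J)$. The description of the fibres and their boundaries in these references gives
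\begin{align}
\partial (c_I)&=(\partial c)_I+\sum_{|J|\ge2}\pm c_{I/J}\circ_J[J]
+\sum_{s\in S,\,J\ne\emptyset}\pm c_{I\setminus J}\circ_s[s\sqcup J]\label{bd}\\
&\qquad+\sum_{J\ne\emptyset}\pm[*\sqcup J]\circ_* c_{I\setminus J},\notag\\
(c\circ_s c')_I&=\sum_{J}\pm c_J\circ_s c'_{I\setminus J}.\label{comp}
\end{align}
Here $J$ runs over subsets of $I$. The last sum in \eqref{bd} records points going to infinity and is absent for $c\in\fm_M(S)$.

Both formulas include the operation of arity zero. Indeed, forgetting a point of $S$ maps fibres to fibres with degree one, unless we are in $\FM_n$ and fewer than two points of $S$ remain. In that case the image of $c_I$, $I\ne\emptyset$, vanishes for dimension reasons. The image of $[*\sqcup I]$ under forgetting $*$ also vanishes, by dimension or, for $n=|I|=1$, by cancellation of two points.

We need one more identity. For $c\in\fm_M(S)$,
\begin{equation}\label{fub}
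c_{I\sqcup J}\longmapsto c_I\times[\FM_M(J)]
\end{equation}
under the map $\FM_M(S\sqcup I\sqcup J)\to\FM_M(S\sqcup I)\times\FM_M(J)$, since this map has degree one on each fibre over $\FM_M(S)$.

\subsection{Weyl algebra}

Let $V=\bigoplus V_j$ be a finite-dimensional graded space with a non-degenerate pairing $\omega$ of degree $1-n$ such that $\omega(u,w)=(-1)^{n+|u||w|}\omega(w,u)$. Extend $\omega$ to a biderivation of the free graded commutative algebra $\C[V]$. Let $\partial^{ij}$ be its action on the factors $i,j$ of $\C[V]^{\otimes S}$. Let $v$ be the rotation-invariant form of integral one on $\FM_n(2)=S^{n-1}$. The Weyl algebra $\W(V)$ of \cite{M} is $\C[V,h]$ with the operations
\[
m_c(a)=\int_c\mu\exp\Bigl(h\sum_{i<j}v_{ij}\partial^{ij}\Bigr)a,\qquad c\in\fm_n(S),\quad a\in\C[V]^{\otimes S},
\]
where $\mu$ is the commutative product. Expanding the exponential gives a sum over graphs on $S$, with a factor $h$ for each edge.

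The operations $m_{[J]}$ vanish for $|J|\ge3$. For $n=1$ this is clear by degree, and for $n\ge2$ it is Kontsevich's vanishing lemma (\cite[Lemma 6.6]{K}, \cite[Chapter 9]{LV}). For $|J|=2$ we get a Lie bracket $[\,,]$ of degree $1-n$. It is the Moyal commutator for $n=1$, and $h$ times the Poisson bracket for $n>1$.

\subsection{Interactions}

By \emph{weights} we mean positive integers attached to $h$ and to the elements of a homogeneous basis of $V$, such that the operators $h\partial^{ij}$ preserve the total weight.

\begin{definition}
An \emph{interaction} is an element $q$ of degree $n$ with $[q,q]=0$, of one of two kinds.
\begin{itemize}
\item \emph{Polynomial}: $q\in\C[V]$, and for some choice of weights all monomials of $q$ have weight less than $\wt h$.
\item \emph{Formal}: $q\in\C[[V,h]]$, and for $\wt V=1$, $\wt h=2$ all monomials of $q$ have weight at least $3$.
\end{itemize}
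\end{definition}

We filter by weight, increasingly in the polynomial case and decreasingly in the formal case.

\begin{example}\label{cot}
Let $(\C[x_1,\dots,x_r],d)$ be a commutative dg-algebra with $dx_i\in\C[x_1,\dots,x_{i-1}]$. Let $V$ be spanned by the $x_i$ and dual variables $p_i$. The Hamiltonian $q=\sum\pm(dx_i)p_i$ of $d$ is a polynomial interaction. To see this, choose $\wt x_i$ larger than the weights occurring in $dx_i$, take $\wt h$ large, and put $\wt p_i=\wt h-\wt x_i$.

For $n>1$, formal interactions independent of $h$ are the same as minimal cyclic $L_\infty$-structures on $V^\vee[-1]$.
\end{example}

\begin{prop}\label{twist}
Let $q$ be an interaction. The differential $d_q=\pm h^{-1}[q,-]$, with the sign prescribed by \eqref{bd}, and the operations
\[
m^q_c(a)=\sum_{k\ge0}\frac1{k!}\,m_{c_k}\bigl(a\otimes(q/h)^{\otimes k}\bigr)
\]
define a filtered $\fm_n$-algebra $\W(V,q)$. Its underlying space is $\C[V,h]$ in the polynomial case and $\C[[V,h]]$ in the formal case. Its associated graded algebra is $\W(V)$.
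\end{prop}

\begin{proof}
Consider a graph on $S\sqcup I$ which has a connected component $J\subset I$. Its form is pulled back from $\FM_n(S\sqcup (I\setminus J))\times\FM_n(J)$. The image of $c_I$ there is zero, because $\dim\FM_n(J)<n|J|$. Every other graph has at least $|I|$ edges. Hence no negative powers of $h$ occur.

The $k$-th term lowers the weight by at least $k$ in the polynomial case, and raises it by at least $k$ in the formal case. So the sum is finite or convergent, and the associated graded algebra is as stated.

The Jacobi identity gives $d_q^2=0$, and \eqref{comp} gives $m^q_{c\circ_sc'}=m^q_c\circ_sm^q_{c'}$. Finally apply $m$, which kills boundaries, to \eqref{bd}. Of the operations $m_{[J]}$ only brackets survive. The first sum vanishes since $[q,q]=0$. The second gives $d_q$ on the inputs, and the third gives $d_q$ on the output. Thus $m^q_{\partial c}=[d_q,m^q_c]$.
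\end{proof}

\subsection{Factorization complex}

For $A=\W(V,q)$ with $q$ polynomial, put
\[
\int_MA=\fm_M\otimes^{\mathbb L}_{\fm_n}A^{\otimes}.
\]
Tensor powers of $A$ are taken over $\C[h]$. The derived product is the two-sided bar construction over the monoidal category $\fm_n^\otimes$ associated with the operad. This is the usual factorization homology \cite{AF}.

For formal $q$ we apply this construction to the quotients of $A^\otimes$ by the parts of weight $\ge w$, and take the inverse limit over $w$. In other words, we work in complete filtered complexes; compare \cite{CFG}. In both cases the associated graded complex is $\int_M\W(V)$.

\section{Effective action}\label{s2}

\subsection{Propagator}

Choose a homogeneous basis $e_a$ of $H_*(M)$ and closed forms $\gamma^a$ representing the dual basis. Let $\delta=\sum g_{ab}\gamma^a\otimes\gamma^b$ represent the class dual to the diagonal of $M^2$. The transposition multiplies $\delta$ by $(-1)^n$.

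We may assume that $\delta$ restricts to zero on the diagonal. For odd $n$ this follows from the symmetry. For even $n$ the restriction is exact, since $\chi(M)=0$. It contains the form $\gamma^a$ of top degree with coefficient $\pm2$, so it can be cancelled by changing that representative.

The framing identifies $\partial\FM_M(2)$ with $M\times S^{n-1}$. The next statement is standard \cite{BC,CM,CW}.

\begin{prop}
With a suitable sign of $\delta$, there is a smooth $(n-1)$-form $P$ on $\FM_M(2)$ such that $dP=\delta$, the restriction of $P$ to the boundary is $v$, and the transposition multiplies $P$ by $(-1)^n$.
\end{prop}

\begin{proof}
Extend $v$ to a collar and multiply it by a cut-off function to get a form $P_0$. Then $dP_0$ is a Thom form of the diagonal, so $dP_0-\delta=d\eta$ on $M^2$. The restriction of $\eta$ to the diagonal is closed. Subtracting its pullback under the first projection, we may assume that it is zero. Now symmetrize $P_0-\eta$.
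\end{proof}

\subsection{Trace}

Put $E=H_*(M)\otimes V$. Let
\[
\Phi\colon\C[V]^{\otimes S}\to\Omega^*(M^S)\otimes\C[E]
\]
be the algebra homomorphism which sends $u\in V$ in the factor $s$ to $\sum_a\mathrm{pr}_s^*\gamma^a\otimes(e_a\otimes u)$. Define a second order operator $\Delta$ with constant coefficients on $\C[E]$ by
\[
\Delta\Phi(u\otimes w)=-\delta\,\omega(u,w),\qquad u,w\in V.
\]
It corresponds to the pairing $\pm g_{ab}\,\omega(u,w)$ on $E$, which is graded symmetric of degree one. This pairing is non-degenerate by Poincar\'e duality. For $c\in\fm_M(S)$ put
\[
T(c\otimes a)=\int_c\Psi(a),\qquad \Psi(a)=\Phi\exp\Bigl(h\sum_{i<j}P_{ij}\partial^{ij}\Bigr)a.
\]

\begin{prop}\label{trace}
The map $T$ induces a weight-preserving quasi-isomorphism
\[
\int_M\W(V)\to(\C[E,h],h\Delta).
\]
\end{prop}

\begin{proof}
Since $\delta$ vanishes on the diagonal, $\Delta\Phi=-\Phi\sum_{i<j}\delta_{ij}\partial^{ij}$. Therefore $(d+h\Delta)\Psi(a)=0$, and $T$ is a chain map by Stokes' formula.

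On the face where the points of $J\subset S$ collide at a point $*$, we have $P_{ij}=v_{ij}$ for $i,j\in J$, and $P_{ik}=P_{*k}$ for $i\in J$, $k\notin J$. By the Leibniz rule, $T((c\circ_*c')\otimes a)=T(c\otimes m_{c'}a)$. The same holds for $c'$ of arity zero, because $\Psi(a\otimes1)$ is the pullback of $\Psi(a)$. So $T$ descends to the tensor product over $\fm_n$, and we compose it with the augmentation of the bar construction.

The $h$-adic filtration is finite in each weight, so it remains to treat $h=0$. Then $T$ factors as
\[
\fm_M\otimes^{\mathbb L}_{\fm_n}\C[V]^\otimes\longrightarrow C_*(M^\bullet)\otimes^{\mathbb L}_{\mathrm{Com}}\C[V]^\otimes\longrightarrow\C[E].
\]
Let $U\subset M$ run over the finite disjoint unions of open discs. By \cite[Theorem A.3.1]{Lu}, the spaces $M^S$ and $\FM_M(S)$ are the homotopy colimits of the subsets $U^S$ and of their preimages. If $U$ has $k$ components, a choice of one point in each gives compatible quasi-isomorphisms to the two right modules of $U$ from the modules represented by $\{1,\dots,k\}$. For represented modules the first arrow is the identity of $\C[V]^{\otimes k}$. Hence the first arrow is a quasi-isomorphism for $M$.

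For the second arrow we argue as in \cite{Pi}. As a functor of $S$,
\[
\C[V]^{\otimes S}=\bigoplus_w\bigl(\C\{S^w\}\otimes V^{\otimes w}\bigr)_{\Sigma_w},
\]
where $\C\{S^w\}$ is the linear span of $S^w$. This is a sum of direct summands of representable functors. So the middle complex is quasi-isomorphic to $\bigoplus_w(C_*(M^w)\otimes V^{\otimes w})_{\Sigma_w}$, and the second arrow induces the K\"unneth isomorphism.
\end{proof}

\subsection{Deformed trace}

Let $q$ be an interaction. Put $B=\C[E,h]$ in the polynomial case and $B=\C[[E,h]]$ in the formal case. For $c\in\fm_M(S)$ consider
\begin{equation}\label{Z}
Z(c\otimes a)=\sum_{k\ge0}\frac1{k!}\,T\bigl(c_k\otimes a\otimes(q/h)^{\otimes k}\bigr).
\end{equation}
It lies in the algebra of series of homogeneous elements of $\C[E,h^{\pm1}]$ whose weights tend to $-\infty$ in the polynomial case and to $+\infty$ in the formal case.

Expand \eqref{Z} as a sum over graphs. Let $T_q(c\otimes a)$ be the part given by graphs all of whose components meet $S$. Let $1$ denote the generator for $S=\emptyset$, and let $\cS/h$ be the part of $Z(1)$ given by non-empty connected graphs. We call $\cS$ the \emph{effective action}.

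A connected graph with $k$ vertices has at least $k-1$ edges, with equality only for trees. Hence $\cS$ contains no negative powers of $h$, and $\cS|_{h=0}$ is a sum over trees which depends only on $q|_{h=0}$. In the formal case $\cS\in B$ has weight at least $3$. In the polynomial case all its terms have weight less than $\wt h$, so it is a polynomial independent of $h$. In both cases it has degree zero.

Let $\{\,,\}$ be the bracket which measures the failure of $\Delta$ to be a derivation.

\begin{prop}\label{qtrace}
The effective action satisfies
\begin{equation}\label{qme}
h\Delta\cS+\tfrac12\{\cS,\cS\}=0,
\end{equation}
and $T_q$ is a quasi-isomorphism from $\int_M\W(V,q)$ to $B$ with the differential $\Delta_\cS=h\Delta+\{\cS,-\}$.
\end{prop}

\begin{proof}
By \eqref{comp} and the compatibility of $T$ with the operations $m_{c'}$, the map $Z$ is compatible with the operations $m^q_{c'}$. By \eqref{bd} it is a chain map for the differential $h\Delta$ on the target. Indeed, as in Proposition \ref{twist}, the first sum in \eqref{bd} contributes zero and the second contributes $d_q$.

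The integrand of a disconnected graph is the product of the integrands of its components. By \eqref{fub}, a component disjoint from $S$ splits off from the integral as a factor. Counting the decompositions of $\{1,\dots,k\}$, we get
\[
Z(1)=e^{\cS/h},\qquad Z=e^{\cS/h}\,T_q.
\]
Since $1$ is a cycle, $\Delta e^{\cS/h}=0$, which is \eqref{qme}. It follows that $T_q$ is a chain map for the differential $e^{-\cS/h}h\Delta\, e^{\cS/h}=\Delta_\cS$.

A graph in the $k$-th term of $T_q$ has at least $k$ edges and shifts the weight by at least $k$. So $T_q$ takes values in $B$, preserves the filtration, and has associated graded map $T$. The filtrations are bounded below and exhaustive in the polynomial case, and complete in the formal case. The claim follows from Proposition \ref{trace}.
\end{proof}

\subsection{Odd variables}

Choose homogeneous bases $x_1,\dots,x_N$ of the even part of $E$ and $\xi_1,\dots,\xi_N$ of its odd part such that $\Delta=\sum\partial_{x_i}\partial_{\xi_i}$. Then $|x_i|+|\xi_i|=-1$. Put $\varkappa=\sum|\xi_i|$.

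\begin{definition}\label{pot}
The \emph{potential} $f(x)$ is the value of $\cS$ at $h=0$, $\xi=0$.
\end{definition}

Let $\Omega$ be the de Rham complex of $\C[x]$ in the polynomial case, and $\C[[x]]\otimes\Lambda(dx_1,\dots,dx_N)$ in the formal case. For a vector space $U$ write $U((h))=U[[h]][h^{-1}]$. The \emph{twisted de Rham complex} $K_f$ is $\Omega[h^{\pm1}]$, respectively $\Omega((h))$, with the differential $d_f=d+h^{-1}df\wedge$. It is graded by the degree of forms.

The next statement uses only the non-degeneracy of $\Delta$, equation \eqref{qme}, and the degree and weight properties of $\cS$ noted above.

\begin{prop}\label{odd}
For all $p$ we have $H^{\varkappa+p}(B,\Delta_\cS)[h^{-1}]\cong H^p(K_f)$.
\end{prop}

\begin{proof}
Write $\cS=f+hs(x,h)+\nu$, where $\nu$ lies in the ideal generated by the $\xi_i$. Then $\nu^{N+1}=0$. The series $s$ is zero in the polynomial case and has positive weight in the formal case. Hence $e^se^{\nu/h}$ is a unit of degree zero in $B[h^{-1}]$. Both $\cS$ and $f$ satisfy \eqref{qme}, so multiplication by this unit transforms $\Delta_\cS$ into
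\[
\Delta_f=\sum_i\bigl(h\partial_{x_i}+\partial f/\partial x_i\bigr)\partial_{\xi_i}.
\]

Give $x_i$ and $dx_i$ the internal degree $|x_i|$, and let $\Omega_r\subset\Omega$ be the part of internal degree $r$. The map
\[
a\,dx_{i_1}\cdots dx_{i_p}\longmapsto a\,\partial_{\xi_{i_1}}\cdots\partial_{\xi_{i_p}}(\xi_1\cdots\xi_N)
\]
takes $hd_f$ to $\Delta_f$ and sends $\Omega^p_r$ to degree $\varkappa+p+r$. It identifies $B[h^{-1}]$ with the direct sum over $r$ of the subcomplexes of $K_f$ of internal degree $r$.

The field $\epsilon=\sum|x_i|x_i\partial_{x_i}$ kills $f$. So $[d_f,\iota_\epsilon]$ is multiplication by $r$ in internal degree $r$. Therefore both this direct sum and $K_f$ are quasi-isomorphic to the part with $r=0$.
\end{proof}

\section{Twisted de Rham complex}\label{s3}

\subsection{Resolution}

In this section $O=\C[[x_1,\dots,x_N]]$, its maximal ideal is $\m$, and $0\neq f\in\m^2$. We let $\C[[t]]$ act through $t\mapsto f$.

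\begin{definition}\label{betti}
The \emph{Betti numbers of the formal Milnor fibre} of $f$ are
\[
\beta_i(f)=\dim_{\C((t))}H^i\bigl(\Omega[f^{-1}]/df\wedge\Omega[f^{-1}],\,d\bigr).
\]
The reduced numbers $\tilde\beta_i(f)$ are obtained by subtracting $1$ from $\beta_0(f)$. For the zero series put $\tilde\beta_{-1}=1$, and $\tilde\beta_i=0$ for $i\ne-1$.
\end{definition}

By \cite{Hi} there is a log resolution $Y\to\operatorname{Spec}O$ of the ideal $f\m$. It is projective and is an isomorphism over $f\ne0$. The scheme $Y$ is regular, and the divisor $D=\sum m_jD_j$ of $f$ has simple normal crossings. The reduced closed fibre $F$ is a union of some of the $D_j$. We call these components \emph{compact}. They are smooth projective varieties of dimension $N-1$, and $m_j\ge2$ for them because $f\in\m^2$. Let $D_c$ be the sum of $m_jD_j$ over the compact components.

Forms on $Y$ are understood as in \cite[Appendix A]{FEM}. Thus $d$ obeys the chain rule for elements of $O$, and $\Omega^1_Y$ is locally free, with basis $dy_1,\dots,dy_N$ near a closed point with local parameters $y_i$. Let $\cL$ be the complex of forms with logarithmic poles along $D$.

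The section $\theta=df/f$ of $\cL^1$ has non-zero residues. So it vanishes at no closed point, and hence nowhere. Put $\cR=\cL/\theta\wedge\cL$. Then $\cR^1$ is locally free of rank $N-1$, we have $\cR^p=\Lambda^p\cR^1$, and the sequence
\begin{equation}\label{ses}
0\to\cR[-1]\xrightarrow{\theta\wedge}\cL\to\cR\to0
\end{equation}
is exact. It stays exact after twisting by a divisor $-G=-\sum g_jD_j$ and after restricting to a subscheme.

The differential of $\cR$ is $\C[[t]]$-linear. The connecting map of \eqref{ses} is an endomorphism $\nabla$ of $\HH^i(\cR)=\HH^i(Y,\cR)$, and $\nabla t=t(\nabla+1)$. In the same way $\nabla$ acts on the hypercohomology of the subquotients $\cR(-G)/\cR(-G')$, compatibly with long exact sequences.

The following is the usual residue argument, compare \cite{EV}.

\begin{prop}\label{res}
\begin{enumerate}
\item If $g_j\ne0$, then $\cL(-G)|_{D_j}$ is contractible.
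\item If $\lambda\ne g_j/m_j$, then $\nabla-\lambda$ is bijective on $\HH^*(\cR(-G)|_{D_j})$.
\item If $g_j/m_j\ne g_k/m_k$, then $\cR(-G)|_{D_j\cap D_k}$ is contractible.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y_j$ be a local equation of $D_j$. The contraction $\iota_j$ with $y_j\partial_{y_j}$ is globally defined on $\cL(-G)|_{D_j}$, and
\[
[d-\lambda\theta\wedge,\,\iota_j]=g_j-\lambda m_j.
\]
This gives (1). It also gives (2), because the connecting map of \eqref{ses} for the differential $d-\lambda\theta\wedge$ is $\nabla-\lambda$. On $D_j\cap D_k$ the operator $\iota_j/m_j-\iota_k/m_k$ kills $\theta$, so it descends to $\cR$. Its commutator with $d$ is $g_j/m_j-g_k/m_k$, which gives (3).
\end{proof}

\begin{prop}\label{van}
We have $\HH^*(f^a\cL)=0$ for $a\ge1$. The projection from $\cR/f\cR$ to $\cR_0=\cR/\cR(-D_c)$ is an isomorphism on hypercohomology.
\end{prop}

\begin{proof}
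For a coherent sheaf $\mathcal G$ on $Y$, the theorem on formal functions gives
\[
R\Gamma(Y,\mathcal G)=R\varprojlim_b R\Gamma(Y,\mathcal G|_{bF}).
\]
There is no $\varprojlim^1$, since the cohomology groups on the right are finite-dimensional. Apply this to each term of $f^a\cL$ and of $\cR(-D_c)/\cR(-D)$. It then suffices to show that the restrictions of these two complexes to $bF$ have no hypercohomology.

The first restriction has a finite filtration with quotients $\cL(-G)|_{D_j}$, where $D_j$ is compact and $g_j\ge am_j$.

The second complex has a finite filtration with quotients $\cR(-G)|_{D_k}$, where $D_k$ is not compact, $g_k<m_k$, and $g_j=m_j$ for all compact $D_j$. The restriction of such a quotient to $bF$ is filtered by complexes $\cR(-G')|_{D_j\cap D_k}$ with $g'_j/m_j\ge1>g'_k/m_k$.

In both cases Proposition \ref{res} applies.
\end{proof}

\subsection{Relative cohomology}

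\begin{prop}\label{rel}
\begin{enumerate}
\item The $\C[[t]]$-module $H^i=\HH^i(\cR)$ is free of finite rank $\beta_i(f)=\dim\HH^i(\cR_0)$.
\item We have $\beta_0(f)\ge1$ and $\sum_i\beta_i(f)\ge2$.
\item If $f$ converges, then $\beta_i(f)$ is the $i$-th Betti number of its Milnor fibre at the origin.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The terms of $\cR_0$ are coherent sheaves on a projective $\C$-scheme, so $\HH^*(\cR_0)$ is finite-dimensional. Pass from $0$ to $D_c$ by adding one component at a time. This filters $\cR_0$ with quotients $\cR(-G)|_{D_j}$, and for each compact $D_j$ every value $g_j=0,\dots,m_j-1$ occurs once. By Proposition \ref{res}, the eigenvalues of $\nabla$ on $\HH^*(\cR_0)$ lie in $[0,1)$.

Proposition \ref{van} gives an exact sequence
\begin{equation}\label{uc}
0\to H^i/tH^i\to\HH^i(\cR_0)\to\ker(t\mid H^{i+1})\to0,
\end{equation}
in which $\nabla$ on the middle term induces $\nabla+1$ on the last one.

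The groups $H^b(Y,\cR^p)$ are finite $O$-modules, hence $t$-adically complete. Derived complete modules are closed under kernels, cokernels and extensions, and satisfy Nakayama's lemma \cite[Tag 091N]{SP}. So $H^i$ is derived complete, and by \eqref{uc} it is finitely generated.

Its torsion submodule $H'$ is stable under $\nabla$, and $H'/tH'$ embeds in $H^i/tH^i$. Since $\nabla t=t(\nabla+1)$, all eigenvalues of $\nabla$ on $H'$ are non-negative. On the kernel of $t$ they lie in $[-1,0)$, by \eqref{uc}. Thus $H'=0$. The rank of $H^i$ is therefore $\dim\HH^i(\cR_0)$, and inverting $t$ shows that it is $\beta_i(f)$.

(2) The section $1$ shows that $\beta_0(f)\ge1$. Let $D_j$ be compact. The rank of $\cR^1$ equals $\dim D_j$, so by Riemann--Roch the Euler characteristic of $\cR(-G)|_{D_j}$ is
\[
\chi_j=(-1)^{N-1}\int_{D_j}c_{N-1}(\cR^1),
\]
independently of $G$. By the filtration above, the supertrace of $\exp(2\pi\sqrt{-1}\,\nabla)$ on $\HH^*(\cR_0)$ is
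\[
\sum_{D_j\text{ compact}}\chi_j\sum_{g=0}^{m_j-1}\exp(2\pi\sqrt{-1}\,g/m_j).
\]
This is zero, because $m_j\ge2$. An automorphism of a line has non-zero supertrace, so $\HH^*(\cR_0)$ is not a line.

(3) Take for $Y$ the base change of a projective resolution of the analytic germ. The scheme $D_c$ and the complex $\cR_0$ are the same for both resolutions. By GAGA, $\HH^*(\cR_0)=\HH^*(F^{an},\cR_0^{an})$.

By \cite[Section 2]{St}, for a holomorphic function whose divisor has normal crossings, not necessarily reduced, $\cR^{an}/f\cR^{an}$ is quasi-isomorphic to the complex of nearby cycles. By proper base change its hypercohomology on $F^{an}$ is the cohomology of the Milnor fibre.

It remains to check that $\cR^{an}(-D_c)/\cR^{an}(-D)$ has acyclic stalks on $F$. Take a quotient $\cR^{an}(-G)|_{D_k}$ as in the proof of Proposition \ref{van}, and a point of $D_j\cap D_k$ with $D_j$ compact. Choose coordinates in which $f$ is a monomial. The field $y_j\partial_{y_j}/m_j-y_k\partial_{y_k}/m_k$ kills $f$, so its Lie derivative on the stalk is homotopic to zero. This derivative multiplies a term containing $y_j^\alpha y_k^{g_k}$, $\alpha\ge m_j$, by $\alpha/m_j-g_k/m_k\ge1/m_k$. Hence it is invertible on convergent series, and the stalk is acyclic.
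\end{proof}

\subsection{Twisted cohomology}

\begin{theorem}\label{formal}
For every formal series $f\in\m^2$ and every $p$,
\[
\dim_{\C((h))}H^p\bigl(\Omega((h)),\,d+h^{-1}df\wedge\bigr)=\tilde\beta_{p-1}(f).
\]
These numbers are finite and not all zero. If $f$ converges, they are the reduced Betti numbers of the Milnor fibre.
\end{theorem}

\begin{proof}
For $f=0$ this is the Poincar\'e lemma, so let $f\ne0$. By Proposition \ref{rel}, only the displayed equality needs proof. We shall use that $U\mapsto U((h))$ is an exact functor on vector spaces.

For $a\ge1$ let $C_a$ be the \v Cech complex of $f^a\cL$ for a fixed finite affine cover of $Y$. The operator $df\wedge=t\theta\wedge$ is zero on both outer terms of \eqref{ses}. So the cohomology of $(C_a((h)),d_f)$ lies in a long exact sequence with connecting maps
\[
\nabla+a+h^{-1}t\colon H^i((h))\to H^i((h)).
\]
Let $U$ be a complement to $tH^i$ in $H^i$. The map
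\[
H^i[[h]]\oplus U[[h]]\to H^i[[h]],\qquad (z,u)\mapsto(t+h(\nabla+a))z+u,
\]
is bijective modulo $h$, because $H^i$ is free. Hence it is bijective, and
\begin{equation}\label{dimC}
\dim H^{p}(C_a((h)),d_f)=\beta_{p-1}(f).
\end{equation}
On $(C_a/C_{a+1})((h))$ we have $d_f=d$, and this complex is acyclic by Proposition \ref{van}. So the inclusions $C_{a+1}\subset C_a$ induce isomorphisms on the groups \eqref{dimC}.

Now put $J_a=\Gamma(Y,f^a\cL)$. The $O$-module $\Gamma(Y,\cL)$ is finite and lies between $\Omega$ and $\Omega[f^{-1}]$. Thus $f^a\Omega\subset J_a\subset\Omega$ for large $a$. We regard cohomology groups indexed by such $a$ as objects of the abelian category of pro-vector spaces.

For $b>0$ the group $H^b(Y,\cL^p)$ is killed by a power of $f$, so the system $H^b(Y,f^a\cL^p)$ is pro-zero. Filtering by the degree of forms, we see that $J_a\to C_a$ induces a pro-isomorphism on cohomology. For the same reason so does $J_a((h))\to C_a((h))$, with the differential $d_f$.

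The first statement and Proposition \ref{van} show that $H^*(J_a,d)$ is pro-zero. By the Poincar\'e lemma, $H^*(\Omega/J_a,d)$ is then pro-isomorphic to $\C$ in degree zero. Multiplication by $f$ is nilpotent on $\Omega/J_a$. So $e^{f/h}$ acts on $(\Omega/J_a)((h))$ and transforms $d_f$ into $d$, compatibly for all $a$. Hence the cohomology of $((\Omega/J_a)((h)),d_f)$ is pro-isomorphic to $\C((h))$ in degree zero.

Also $H^0(K_f)=0$, since the lowest coefficient of a closed function is killed by $df\wedge$. The long exact sequence of $J_a((h))\subset K_f$ now gives
\[
0\to\C((h))\to H^1(C_a((h)),d_f)\to H^1(K_f)\to0,
\]
and $H^p(K_f)\cong H^p(C_a((h)),d_f)$ for $p\ge2$. Together with \eqref{dimC} this proves the theorem.
\end{proof}

\section{Factorization homology}\label{s4}

\subsection{Factorization homology of $\W(V,q)$}

As usual, the reduced cohomology of the empty set is $\C$ in degree $-1$.

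\begin{theorem}\label{main}
Let $M$ be a closed connected framed $n$-manifold with Betti numbers $b_i$. Let $q$ be an interaction and $f$ its potential (Definition \ref{pot}). Put
\[
\varkappa=\sum_{i+j\ \mathrm{odd}}(j-i)\,b_i\dim V_j,\qquad
\mathbf H^p=H^{\varkappa+p}\Bigl(\int_M\W(V,q)\Bigr)[h^{-1}].
\]
\begin{enumerate}
\item If $q$ is polynomial, then $\mathbf H^p$ is a free $\C[h^{\pm1}]$-module of rank
\[
\dim\tilde H^{p-1}(f^{-1}(t);\C)
\]
for general $t\in\C$.
\item If $q$ is formal, then $\bigoplus_p\mathbf H^p$ is finite-dimensional and non-zero over $\C((h))$, and
\[
\dim\mathbf H^p=\tilde\beta_{p-1}(f).
\]
These dimensions depend on $q$ only through $q|_{h=0}$. If $f$ converges, they are the reduced Betti numbers of its Milnor fibre.
\end{enumerate}
\end{theorem}

\begin{proof}
The number $\varkappa$ is the sum of the degrees of a basis of the odd part of $H_*(M)\otimes V$. So $\mathbf H^p\cong H^p(K_f)$ by Propositions \ref{qtrace} and \ref{odd}.

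For a polynomial $f$ the modules $H^p(K_f)$ are free of finite rank over $\C[h^{\pm1}]$; see \cite[Section 6.4.5]{Sa2}. Their ranks may therefore be computed at $h=-1$. For non-constant $f$, the theorem of Dimca and Saito \cite{DS} states that $H^p(\Omega,d-df\wedge)$ is isomorphic to $\tilde H^{p-1}$ of the general fibre of $f$. For constant $f$ the same holds by the Poincar\'e lemma. This proves (1).

In the formal case $f$ lies in $\m^3$ and depends only on $q|_{h=0}$. So (2) follows from Theorem \ref{formal}.
\end{proof}

\begin{example}
For $q=0$ we have $f=0$ and get a line in degree $\varkappa$, as in \cite[Theorem 1]{M}. It is spanned by the class of $\xi_1\cdots\xi_N$. The coefficient of this monomial is a functional which vanishes on the image of $\Delta$. Its composition with $T$ is thus an explicit cocycle dual to the line. A formula of this kind, extending that of \cite{FFS}, is asked for in the introduction of \cite{M}.
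\end{example}

\begin{example}
Finiteness fails for deformations which are not inner. Let $n=1$, and let $A$ be the completed algebra over $\C[[h]]$ with generators $x,y$ of degree zero and the relation $yx-xy=h+x^3$. Its associated graded algebra is a Weyl algebra. But $H^0(\int_{S^1}A)$, the zeroth completed Hochschild homology, maps onto $\C[[x,y,h]]/(h+x^3)$, which has infinite rank over $\C[[h]]$.
\end{example}

\subsection{Torus}

\begin{prop}\label{torus}
Let $M$ be the $n$-torus with its invariant framing, and let the forms $\gamma^a$ be constant. For a suitable propagator, $f$ is the value of $\int_M\Phi(q)$ at $h=0$, $\xi=0$.
\end{prop}

\begin{proof}
The forms $\delta$ and $v$ are invariant under translations, and the inversion of $M$ multiplies them by $(-1)^n$. By averaging we may assume the same for $P$. Then the integral operator with kernel $P$ commutes with translations and with the inversion. It sends constant $p$-forms to constant $(p-1)$-forms, and the inversion acts on these two spaces by opposite signs. So it kills constant forms. Integrating first over the position of a leaf, we see that every tree with an edge contributes zero.
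\end{proof}

\begin{example}
Apply Example \ref{cot} to $\C[u_1,\dots,u_r,z]$ with $|u_i|=0$, $|z|=-1$ and $dz=g(u)$. Let $M$ be the $n$-torus and $\Lambda=H^{\mathrm{even}}(M)$. Apart from variables on which it does not depend, the potential is
\[
f=\langle\lambda,g(u)\rangle,\qquad u\in\Lambda^r,\quad\lambda\in\Lambda^\vee.
\]
Its general fibre is an affine bundle over the complement of $X=\{u\in\Lambda^r\mid g(u)=0\}$. By Alexander duality, the ranks of the factorization homology are the Borel--Moore Betti numbers of $X$, up to reindexing.

If $r=1$ and $g$ has degree $k$ and simple roots, then $X$ consists of $k$ points. So in every dimension $n$ every non-negative integer occurs as the total rank.
\end{example}

\subsection{Field theories}

Now let $M$ be any closed manifold. We recall what we need about a quantum field theory on $M$ in the sense of \cite{CG}.

Its fields form an elliptic complex $(\cE,Q)$ with a pairing of degree $-1$. Let $\mathcal O(\cE)$ be the algebra of formal functions on $\cE$, and give linear functions weight $1$ and $h$ weight $2$. A choice of parametrix provides the following.
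\begin{itemize}
\item A smooth symmetric $Q$-closed kernel $K$ of degree one, whose operator induces the identity on $H^*(\cE)$.
\item An element $\cI\in\mathcal O(\cE)[[h]]$ of degree zero with $(Q+h\Delta_K)e^{\cI/h}=0$, where $\Delta_K$ is the contraction with $K$. After its constant term is dropped, $\cI$ has weight at least $3$.
\end{itemize}
The value of $\cI$ at $h=0$ is determined by the classical theory. The complex of global observables is
\[
\mathrm{Obs}(M)=\bigl(\mathcal O(\cE)[[h]],\ Q+h\Delta_K+\{\cI,-\}_K\bigr).
\]

\begin{theorem}\label{qft}
For every quantum field theory on a closed manifold, the space $H^*(\mathrm{Obs}(M))[h^{-1}]$ is finite-dimensional and non-zero over $\C((h))$. Its dimension in degree $\varkappa+p$ is $\tilde\beta_{p-1}(f)$. Here $\varkappa$ is the sum of the degrees of a basis of the odd part of $H^*(\cE)^\vee$, and $f$ is the tree-level effective action restricted to the even part of $H^*(\cE)$. In particular, these dimensions depend only on the classical theory.
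\end{theorem}

\begin{proof}
We first pass to cohomology as in \cite{Co}. By Hodge theory, $\cE$ is the direct sum of a finite-dimensional space $\cH\cong H^*(\cE)$ and a continuously contractible complex. So $K$ differs from some $K'\in S^2\cH$ by the coboundary of a smooth symmetric kernel $P$. The operator of $K'$ induces the identity on cohomology, hence $K'$ is non-degenerate.

Let $\partial_P$ be the contraction with $P$. Choose the sign of $P$ so that $e^{h\partial_P}$ transforms $Q+h\Delta_K$ into $Q+h\Delta_{K'}$, and define $\cI'$ by $e^{\cI'/h}=e^{h\partial_P}e^{\cI/h}$. This is a sum over connected graphs, so $\cI'$ lies in $\mathcal O(\cE)[[h]]$ and has weight at least $3$. Its value at $h=0$ is a sum over trees. The map
\[
a\longmapsto e^{-\cI'/h}e^{h\partial_P}(e^{\cI/h}a)
\]
is also a sum over connected graphs and involves no negative powers of $h$. It is an isomorphism from $\mathrm{Obs}(M)$ to the complex defined by $K'$ and $\cI'$, with inverse given by $-P$.

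Put $\cS=\cI'|_\cH$. The operator $\Delta_{K'}$ differentiates only along $\cH$. Hence $\cS$ satisfies \eqref{qme}, and restriction to $\cH$ is a chain map to $(\C[[\cH^\vee,h]],\Delta_\cS)$. Pass to the associated graded complexes for the weight filtration, and then for the $h$-adic filtration, which is finite in each weight. Only the differential $Q$ remains. So the restriction is a quasi-isomorphism.

It remains to apply Proposition \ref{odd} with $E=\cH^\vee$, and Theorem \ref{formal}.
\end{proof}

For a free theory $f=0$, and we get the line of \cite{Gw}. The Weyl algebra on an oriented manifold corresponds to the free theory with $\cE=\Omega^*(M)\otimes V^\vee$.

\section*{Appendix}

Let $n=3$, and let $\g$ be a finite-dimensional Lie algebra with a non-degenerate invariant symmetric form. Let $V$ be $\g^\vee$ placed in degree one, and let $q\in\Lambda^3\g^\vee$ be the Cartan form. This is a formal interaction, and $\W(V,q)$ is a quantization of the Chevalley--Eilenberg algebra of $\g$, of the kind discussed in the appendix of \cite{M}. The even part of $E$ consists of $H_1(M)\otimes V$ in degree $0$ and $H_3(M)\otimes V$ in degree $-2$. Since $f$ has degree zero, it is a function on $H^1(M)\otimes\g$.

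If $M$ is a rational homology sphere, then $f=0$. By Theorem \ref{main} the homology is a line in degree $\dim\g$. For the completed complex this proves the one-dimensionality predicted in \cite{M}.

Now let $M$ be the three-torus and $\g=\mathfrak{sl}_2$. Then $H^1(M)\otimes\g$ is the space of $3\times3$ matrices, and by Proposition \ref{torus} the potential is a non-zero multiple of the determinant. The determinant is homogeneous, so the Milnor fibre is homotopy equivalent to $SL_3(\C)$. The reduced cohomology of this group has one generator in each of the degrees $3$, $5$ and $8$. Since $\varkappa=3(1-3)=-6$, we obtain
\[
\dim_{\C((h))}H^k\Bigl(\int_{T^3}\mathcal W^3(V,q)\Bigr)[h^{-1}]=
\begin{cases}1,&k=-2,\,0,\,3,\\0,&\text{otherwise.}\end{cases}
\]

The heuristic argument in \cite{M} rests on the invariance of factorization homology under inner deformations. The last formula shows that this invariance fails for the complexes considered here. It is restored if $B[h^{-1}]$ is completed by weight once more, because $e^{\cS/h}$ then becomes a unit. That second completion erases the vanishing cycles.

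\begin{thebibliography}{HLTV}

\bibitem[AC]{AC} N. A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag. Math. 35 (1973).

\bibitem[AF]{AF} D. Ayala, J. Francis, \emph{Factorization homology of topological manifolds}, J. Topol. 8 (2015).

\bibitem[BC]{BC} R. Bott, A. Cattaneo, \emph{Integral invariants of 3-manifolds}, J. Differential Geom. 48 (1998).

\bibitem[Be]{Be} V. Berkovich, \emph{Complex analytic vanishing cycles for formal schemes}, preprint.

\bibitem[CFG]{CFG} K. Costello, J. Francis, O. Gwilliam, \emph{Chern--Simons factorization algebras and knot polynomials}, arXiv:2602.12412.

\bibitem[CG]{CG} K. Costello, O. Gwilliam, \emph{Factorization algebras in quantum field theory}, Vol. 2, Cambridge University Press, 2021.

\bibitem[CM]{CM} A. Cattaneo, P. Mn\"ev, \emph{Remarks on Chern--Simons invariants}, arXiv:0811.2045.

\bibitem[Co]{Co} K. Costello, \emph{Renormalisation and the Batalin--Vilkovisky formalism}, arXiv:0706.1533.

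\bibitem[CW]{CW} R. Campos, T. Willwacher, \emph{A model for configuration spaces of points}, arXiv:1604.02043.

\bibitem[Do]{Do} L. D\"oppenschmitt, \emph{Factorization homology of polynomial algebras}, arXiv:1805.08044.

\bibitem[DS]{DS} A. Dimca, M. Saito, \emph{On the cohomology of a general fiber of a polynomial map}, Compositio Math. 85 (1993), 299--309.

\bibitem[EGW]{EGW} C. Elliott, O. Gwilliam, B. Williams, \emph{Higher deformation quantization for Kapustin--Witten theories}, arXiv:2108.13392.

\bibitem[EV]{EV} H. Esnault, E. Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem[FEM]{FEM} T. de Fernex, L. Ein, M. Musta\c t\u a, \emph{Log canonical thresholds on varieties with bounded singularities}, in: Classification of algebraic varieties, EMS, 2011.

\bibitem[FFS]{FFS} B. Feigin, G. Felder, B. Shoikhet, \emph{Hochschild cohomology of the Weyl algebra and traces in deformation quantization}, Duke Math. J. 127 (2005).

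\bibitem[GH]{GH} O. Gwilliam, R. Haugseng, \emph{Linear Batalin--Vilkovisky quantization as a functor of $\infty$-categories}, Selecta Math. 24 (2018).

\bibitem[GJS]{GJS} S. Gunningham, D. Jordan, P. Safronov, \emph{The finiteness conjecture for skein modules}, Invent. Math. 232 (2023), 301--363.

\bibitem[GS]{GS} S. Gunningham, P. Safronov, \emph{Deformation quantization and perverse sheaves}, preprint, 2023.

\bibitem[Gw]{Gw} O. Gwilliam, \emph{Factorization algebras and free field theories}, Ph.D. thesis, Northwestern University, 2012.

\bibitem[Hi]{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero}, Ann. of Math. 79 (1964).

\bibitem[HLTV]{HLTV} R. Hardt, P. Lambrechts, V. Turchin, I. Voli\'c, \emph{Real homotopy theory of semi-algebraic sets}, Algebr. Geom. Topol. 11 (2011).

\bibitem[Id]{Id} N. Idrissi, \emph{Curved Koszul duality of algebras over unital versions of binary operads}, arXiv:1805.01853.

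\bibitem[K]{K} M. Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003).

\bibitem[Lu]{Lu} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[LV]{LV} P. Lambrechts, I. Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. 230 (2014).

\bibitem[M]{M} N. Markarian, \emph{Weyl $n$-algebras}, Comm. Math. Phys. 350 (2017).

\bibitem[Ni]{Ni} J. Nicaise, \emph{Gauss--Manin connection and $t$-adic geometry}, arXiv:0806.1702.

\bibitem[P1]{P1} J. Pridham, \emph{Deformation quantisation for $(-1)$-shifted symplectic structures and vanishing cycles}, Algebr. Geom. 6 (2019), 747--779.

\bibitem[P2]{P2} J. Pridham, \emph{Deformation quantisation of exact shifted symplectic structures, with an application to vanishing cycles}, arXiv:2511.07602.

\bibitem[Pi]{Pi} T. Pirashvili, \emph{Hodge decomposition for higher order Hochschild homology}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

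\bibitem[Sa1]{Sa1} C. Sabbah, \emph{On a twisted de Rham complex, II}, arXiv:1012.3818.

\bibitem[Sa2]{Sa2} C. Sabbah, \emph{Singularities of functions: a global point of view}, arXiv:2311.01874.

\bibitem[SP]{SP} The Stacks project authors, \emph{The Stacks project}.

\bibitem[SS]{SS} C. Sabbah, M. Saito, \emph{Kontsevich's conjecture on an algebraic formula for vanishing cycles of local systems}, Algebr. Geom. 1 (2014), 107--130.

\bibitem[St]{St} J. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. 31 (1976).

\bibitem[W]{W} T. Willwacher, \emph{The homotopy braces formality morphism}, Duke Math. J. 165 (2016).

\end{thebibliography}

\end{document}
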